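\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\sA}{\mathsf A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}

\title{Testing for pure-jump processes under microstructure noise\\ and in volatility: the exact detection boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The usual tests for a Brownian component require the process to be observed directly. In practice the efficient price is hidden by microstructure noise, and volatility is seen only through returns. We find the exact detection boundary in both problems, allowing for jumps of infinite variation with no stable-like structure. Measure the jumps by their compensated $r$th power variation, $1<r<2$. To imitate a Brownian component with coefficient $\sigma$ in $n$ observations, a pure-jump process needs variation $\kappa_r(nI)^{(2-r)/4}\int_0^1|\sigma_t|^{1+r/2}dt$, and for deterministic $\sigma$ this amount suffices. Here $I$ is the Fisher information of the noise, equal to $1/2$ in the volatility problem, and $\kappa_r$ is the value of a one-dimensional martingale transport problem. In particular, the smallest detectable Brownian variance is of order $n^{-(2-r)/(2+r)}$. A simple counting test attains this rate without knowledge of the noise law, and a test based on realized characteristic functions attains the constant.
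\end{abstract}

\section{Introduction}

It\^o semimartingales are the standard models both for log prices and for their volatility. Some contain a Brownian integral, as in Heston (1993). Others move by jumps and drift alone, such as the price model of Carr et al. (2002) and the volatility model of Barndorff-Nielsen and Shephard (2001). The two kinds call for different methods of hedging and estimation. Choosing between them is hard, because very active small jumps resemble Brownian motion, and because the process in question is usually not observed.

To state the problem, let
\begin{equation}\label{X}
X_t=X_0+\int_0^t\sigma_u\cdot dW_u+X^d_t,\qquad 0\le t\le1,
\end{equation}
where $W=(W^1,W^2)$ is a standard planar Brownian motion and $X^d$ collects the jumps and the drift. With $t_i=i/n$, we consider two observation schemes:
\begin{align*}
\text{Model N (noise):}\quad&\text{we observe }Y_i=X_{t_i}+\eps_i;\\
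\text{Model V (volatility):}\quad&\text{we observe }Z_{t_i},\text{ where }Z_t=\int_0^te^{X_{u-}/2}(dW^1_u+dD_u).
\end{align*}
In Model N, $X$ is the efficient log price. In Model V, $X$ is the log spot variance of the log price $Z$, and $D$ accounts for the drift and jumps of $Z$. We wish to test
\begin{equation}\label{hyp}
H_0:\int_0^1|\sigma_t|^2dt=0\qquad\text{against}\qquad H_1:\int_0^1|\sigma_t|^2dt>0 .
\end{equation}
We shall make both error probabilities small, so it does not matter which hypothesis is called the null.

For directly observed $X$, this problem was treated by A\"it-Sahalia and Jacod (2010), Cont and Mancini (2011) and Jing, Kong and Liu (2012). Kong, Liu and Jing (2015) used the realized characteristic function to cover stable-like jumps of infinite variation together with general stochastic volatility. They left two problems open, the effect of microstructure noise and inference on the volatility process. These are Models N and V. Related work does not settle them:
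\begin{itemize}
\item The latent Brownian variance can be estimated by pre-averaging [Jacod et al. (2009)] or from spot volatility estimates [Vetter (2015)]. Li, Liu and Zhang (2022) test whether the volatility of volatility vanishes, and Todorov and Tauchen (2011) study volatility jumps through an observable proxy. These papers do not determine which Brownian components can be separated from infinite variation jumps of the latent process.
\item Optimal rates in the presence of such jumps were found by Rei\ss{} (2013) for tests on L\'evy processes, by Jacod and Rei\ss{} (2014) for integrated volatility, and by Liu (2026) for volatility of volatility and leverage. In all three, the jumps belong to a process that is observed without noise.
\end{itemize}

In this paper we solve both problems, including the asymptotic constant. We measure the jumps by their compensated $r$th power variation, $1<r<2$, and show that the critical amount is
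\begin{equation}\label{Lam}
\Lambda_n(\sigma)=\kappa_r\,(nI)^{(2-r)/4}\int_0^1|\sigma_t|^{1+r/2}dt .
\end{equation}
Here $I$ is the Fisher information of the noise in Model N, $I=1/2$ in Model V, and $\kappa_r$ is defined in \eqref{kappa}. If the data contain a Brownian component with coefficient $\sigma$, our test rejects the whole class of pure-jump models with variation below $(1-\epsilon)\Lambda_n(\sigma)$. Conversely, for deterministic $\sigma$ there is a pure-jump martingale with variation below $(1+\epsilon)\Lambda_n(\sigma)$ that no test can tell from the Brownian model. Both statements hold for fixed $\sigma$ and for $\sigma$ shrinking with $n$.

The first statement comes from a rigidity property. A martingale that produces the same noisy data as Brownian motion must have the same conditional law given the past data. The second comes from reproducing this conditional law by jumps at the least cost. The construction is a conditional version of the mimicking of marginal laws in Gy\"ongy (1986) and especially Hobson (2016), who found the martingale of least expected total variation with Brownian marginals. It uses an inequality of Jourdain and Margheriti (2020). For direct observations, Liu (2026) used jumps that react to the price to reproduce additional Gaussian variance exactly.

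Section~\ref{s2} explains the idea and defines the statistics. Section~\ref{s3} contains the assumptions and results, and Section~\ref{s4} discusses their limits. All proofs are in the Appendix.

Throughout, $\Delta^n_iV=V_{t_i}-V_{t_{i-1}}$ for a process $V$. We write $\cN$ for a standard normal variable, $\varphi$ for its density, and $\varphi_v$ for the $N(0,v)$ density.

\section{Methodology}\label{s2}

Call $f\in C^2(\mathbb R)$ \emph{admissible} if $f'$ and $f''$ are bounded and
\[
f(y)-f(x)-f'(x)(y-x)\le|y-x|^r\qquad\text{for all }x,y .
\]
Define
\begin{equation}\label{kappa}
\kappa_r=\sup\{\tfrac12Ef''(\cN): f\text{ admissible}\}.
\end{equation}
By It\^o's formula, a purely discontinuous martingale $M$ satisfies
\begin{equation}\label{ito}
Ef(M_v-p)-Ef(M_u-p)\le E\sum_{u<t\le v}|\Delta M_t|^r
\end{equation}
for every admissible $f$ and every integrable $p$ known at time $u$. Thus $\kappa_r$ is a lower bound for the cost, per unit of added variance, of widening a standard normal law by martingale jumps. Lemma~\ref{transport} shows that it is the exact cost. We also prove that
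\begin{equation}\label{kbounds}
r2^{r-3}E|\cN|^r\le\kappa_r\le(2/\pi)^{1-r/2}.
\end{equation}

As an illustration, take $X=\sigma W^1$ in Model N, with Gaussian noise of variance $1/I$. Given the past data, $X_{t_i}$ is normal with variance close to $V=\sigma/\sqrt{nI}$. Before the next observation this variance grows by $\sigma^2/n$. Producing the same growth by jumps costs $\kappa_rV^{r/2-1}\sigma^2/n$, and the sum of $n$ such terms is \eqref{Lam}.

Our statistics are built from local estimates $\hat X(i,j)$ of the level of $X$ on $(t_i,t_j]$. In Model V we use
\[
\hat X(i,j)=\log\Big(\frac n{j-i}\sum_{p=i+1}^j(\Delta^n_pZ)^2\Big),
\]
with $\log0$ read as $0$. In Model N we start from the mean $\bar Y$ of $Y_{i+1},\dots,Y_j$ and use
\[
\hat X(i,j)=\bar Y+\frac1{j-i}\sum_{p=i+1}^j\psi_n(Y_p-\bar Y),
\]
where $E\psi_n(\eps_1)=0$, $E\psi_n'(\eps_1)=1$ and $|\psi_n'|+|\psi_n''|\le\log n$.

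\paragraph{A counting statistic.}
Take $\psi_n(x)=x$, so that $\hat X=\bar Y$ in Model N. Let $k=k_n\asymp n^{2/(2+r)}$, and let $\lambda_n\to\infty$ with $\lambda_n\le\log n$. Put
\[
\mathcal T_n=\frac1n\#\big\{0\le i\le n-2k:\ \sqrt k\,|\hat X(i+k,i+2k)-\hat X(i,i+k)|>\lambda_n\big\}.
\]
We reject $H_0$ when $\mathcal T_n>\lambda_n^{-1/2}$. This test has the optimal rate.

\paragraph{A statistic attaining the constant.}
In Model N, let $q$ be the noise density, $\ell=-q'/q$ and $I=E\ell(\eps_1)^2$. We now require that $\psi_n\to\ell/I$ in $L^2(q)$. Such functions exist. Smooth compactly supported functions $\psi$ are dense in $L^2(q)$ and satisfy $E\psi'(\eps_1)=E(\psi\ell)(\eps_1)$, so it is enough to center and normalize a slowly improving approximation.

Let $\rho_n$ be the order of the Brownian variance we are looking for, with
\begin{equation}\label{range}
(nI)^{-(2-r)/(2+r)}\le\rho_n\le1 .
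\end{equation}
Set
\begin{equation}\label{scales}
\delta=\Big(\frac{\rho_n}{nI}\Big)^{1/4},\qquad k=\Big\lfloor\frac1{I\delta^2}\Big\rfloor,\qquad m=\lfloor\sqrt{nk}\rfloor,\qquad a_n=\rho_n\delta^{r-2}.
\end{equation}
Then $a_n\ge1$, with equality at the lower end of \eqref{range}, and
\[
\Lambda_n(\sqrt{\rho_n}\,s)=a_n\kappa_r\int_0^1|s_t|^{1+r/2}dt .
\]

A \emph{rational step function} is a finite sum $g=\sum_pc_p1_{(u_{p-1},u_p]}$ with rational $c_p$ and rational $0=u_0<u_1<\cdots$. Let $g_1,g_2,\dots$ enumerate those with $\int g=0$. For such $g$ define
\[
\hat Y_i(g)=\frac1\delta\sum_pc_p(u_p-u_{p-1})\,\hat X\big(i+\lfloor u_{p-1}k\rfloor,\,i+\lfloor u_pk\rfloor\big),
\]
or $\hat Y_i(g)=0$ if one of the windows is empty or leaves the sample. If $X$ is a Brownian motion with variance $\rho_ns^2$, this variable is nearly centered normal with variance
\[
\Gamma_s(g)=\int_0^\infty g^2+s^2\int_0^\infty\bar g^2,\qquad \bar g(u)=\int_u^\infty g .
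\]
We check this on each cell $C_j=\{(j-1)m,\dots,jm-1\}$, $1\le j<\lfloor n/m\rfloor$. As in Todorov and Tauchen (2012) and Kong, Liu and Jing (2015), we use realized characteristic functions:
\[
\mathcal D_j(s)=\sum_{\nu=1}^n2^{-\nu}\Big|\frac1m\sum_{i\in C_j}e^{\ii\hat Y_i(g_\nu)}-e^{-\Gamma_s(g_\nu)/2}\Big| .
\]
Given $S<\infty$ and a tolerance $\gamma>0$, let $\hat s_j$ be the largest $s\in[0,S]$ with $\mathcal D_j(s)\le\gamma$, and let $\hat s_j=0$ if there is none. The second statistic is
\[
\hat\Lambda_n(\gamma)=a_n\kappa_r\,\frac mn\sum_j\hat s_j^{\,1+r/2}.
\]
It is an asymptotic lower confidence bound for the jump variation of any pure-jump process that could have generated the data.

\section{Main results}\label{s3}

\subsection{Model assumptions}

Fix $1\le r'<r<2$ and $L<\infty$. The filtered space $(\Omega,\cF,(\cF_t),P)$ and the processes on it may depend on $n$. The law of the noise is fixed, and $W$ is an $(\cF_t)$-Brownian motion.

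\begin{assumption}\label{a1}
$X^d=M+J'+J''$, and almost surely $X$ does not jump at any $t_i$. Here $M$ and $J'$ are purely discontinuous martingales, and $J''$ is adapted, c\`adl\`ag and of finite variation. The jump measure of $M$ has compensator $F_t(dx)\,dt$, and we write
\[
\sA_t=\int_0^t\!\!\int|x|^rF_u(dx)\,du .
\]
The less active part $J=J'+J''$ satisfies $E\sum_{t\le1}|\Delta J'_t|^{r'}+E\int_0^1|dJ''|\le L$.
\end{assumption}

\begin{assumption}\label{a2}
In Model N, the $\eps_i$ have a common law with mean zero and finite variance, and $\eps_i$ is $\cF_{t_i}$-measurable and independent of $\cF_{t_i-}$. In Model V, $D$ is adapted and c\`adl\`ag with $E\int_0^1|dD|\le L$.
\end{assumption}

\begin{assumption}\label{a3}
In Model N, the noise has a known absolutely continuous density $q$ with $I=\int q'^2/q<\infty$. In Model V we put $I=1/2$.
\end{assumption}

\begin{assumption}\label{a4}
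$\sigma=\sqrt{\rho_n}\,s$, where $0<\rho_n\le1$ and $s$ is an adapted c\`adl\`ag process in $\mathbb R^2$ with $|s|\le S$, whose law does not depend on $n$.
\end{assumption}

The null class $\cP_0(A)$ consists of all models satisfying Assumptions~\ref{a1} and~\ref{a2} with $\sigma=0$ and $\sA_1\le A$ almost surely. Some bound of this kind is unavoidable, by Theorem~\ref{t3} below.

Assumption~\ref{a1} requires no symmetry, no stable-like shape and no regularity of the jump intensity in time. After localization it covers every It\^o semimartingale with jump activity index below $r$, even with $M=0$. Assumption~\ref{a2} lets the future of $X$ depend on past observations. Assumption~\ref{a4} includes fixed alternatives ($\rho_n=1$) and local ones. It allows for leverage, for rough $s$, and for a Brownian component that vanishes on part of the interval.

\subsection{Main theorems}

Except where a model is named, the results hold in both Model N and Model V. We begin with the counting test.

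\begin{theorem}\label{t1}
Fix $A>0$.
\begin{enumerate}
\item[(1)] $\sup_{P\in\cP_0(A)}P(\mathcal T_n>\lambda_n^{-1/2})=O(\lambda_n^{-1/2})$.
\item[(2)] Suppose that Assumptions~\ref{a1}, \ref{a2} and~\ref{a4} hold, that $\sA_1\le A$, and that $n^{(2-r)/(2+r)}\rho_n/\lambda_n^2\to\infty$. Then
\[
P\Big(\mathcal T_n\le\lambda_n^{-1/2},\ \int_0^1|\sigma_t|^2dt>0\Big)\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The test uses neither $A$ nor $L$ nor the noise law. In Model N its proof needs only the bound $E(\eps_{i+1}+\dots+\eps_{i+k})^2=O(k)$, uniformly in $i$. It therefore also covers heteroscedastic and weakly dependent noise.
\end{remark}

The next two theorems are the main results. The first shows that variation $\Lambda_n(\sigma)$ is necessary.

\begin{theorem}\label{t2}
Let Assumption~\ref{a3} and \eqref{range} hold, and fix $A,S,\epsilon>0$.
\begin{enumerate}
\item[(1)] We have
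\[
\lim_{\gamma\downarrow0}\ \limsup_{n\to\infty}\ \sup_{P\in\cP_0(Aa_n)}P\big(\hat\Lambda_n(\gamma)>(A+\epsilon)a_n\big)=0 .
\]
\item[(2)] If Assumptions~\ref{a1}, \ref{a2} and~\ref{a4} hold and $E\sA_1=o(a_n)$, then for every $\gamma>0$,
\[
P\big(\hat\Lambda_n(\gamma)\ge\Lambda_n(\sigma)-\epsilon a_n\big)\to1 .
\]
\end{enumerate}
\end{theorem}

The second shows that it is sufficient. For a deterministic continuous function $s:[0,1]\to(0,\infty)$, let $Q_n^s$ be the law of the data when $X_t=\sqrt{\rho_n}\int_0^ts_u\,dW^2_u$ and $D=0$.

\begin{theorem}\label{t3}
Let Assumptions~\ref{a2}, \ref{a3} and \eqref{range} hold. If $A>\kappa_r\int_0^1s_t^{1+r/2}dt$, there are models in $\cP_0(Aa_n)$, with $J=D=0$, under which the total variation distance between the law of the data and $Q_n^s$ tends to zero.

In Model N there are moreover piecewise constant martingales $X=M$, satisfying Assumptions~\ref{a1} and~\ref{a2}, whose data have exactly the law $Q_n^s$ and for which $\sA_1\le(1+o_p(1))\Lambda_n(\sqrt{\rho_n}\,s)$.
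\end{theorem}

Let $\mathcal R_n$ be the infimum, over all tests, of the size over $\cP_0(Aa_n)$ plus the type II error under $Q_n^s$. The two theorems give its limit at once.

\begin{corollary}\label{cor}
Under Assumptions~\ref{a2}, \ref{a3} and \eqref{range},
\[
\mathcal R_n\to\begin{cases}0,&\text{if }\kappa_r\int_0^1s_t^{1+r/2}dt>A,\\[2pt]
1,&\text{if }\kappa_r\int_0^1s_t^{1+r/2}dt<A.\end{cases}
\]
In particular, the exact boundary for detecting a constant Brownian variance against the fixed class $\cP_0(A)$ is
\[
\sigma_n^2=(A/\kappa_r)^{4/(2+r)}\,(nI)^{-(2-r)/(2+r)} .
\]
\end{corollary}

The jumps constructed in Theorem~\ref{t3} react to past observations. In Model V this is the familiar feedback from returns to volatility. In Model N one often assumes that the noise is independent of the whole path of $X$. Our last result shows that the exponent in Theorem~\ref{t1} cannot be improved under that assumption, even for L\'evy processes.

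\begin{theorem}\label{t4}
Consider Model N with Gaussian noise independent of $X$. For all $A,\epsilon>0$ there are L\'evy martingales $X^{0,n}$ and $X^{1,n}$, whose L\'evy measures satisfy $\int|x|^rF(dx)\le A$, with the following properties. The first has no Brownian part, the second has Brownian variance of order $n^{-(2-r)/(2+r)-\epsilon}$, and the total variation distance between the laws of their data tends to zero.
\end{theorem}

\subsection{Choice of tuning parameters}

The exponent $r$ need only be an upper bound for the jump activity. A larger $r$ enlarges the null hypothesis and lowers the power. For $\mathcal T_n$, the window $k\asymp n^{2/(2+r)}$ balances the movement $(k/n)^{1/r}$ caused by jumps against the estimation error $k^{-1/2}$. It is longer than the usual window of order $\sqrt n$. Since $\lambda_n$ may grow arbitrarily slowly, Theorem~\ref{t1} reaches the rate of Corollary~\ref{cor}.

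For $\hat\Lambda_n$, a small fixed $\gamma$ gives any prescribed asymptotic level, and every sequence $\gamma_n\to0$ gives asymptotic size zero. The power tends to one provided that $\gamma_n\to0$ slowly enough. We have no numerical calibration of $\gamma$. The role of $\hat\Lambda_n$ is to show that the constant can be attained, while $\mathcal T_n$ is the easier statistic to apply.

\section{Conclusion and discussion}\label{s4}

We have given consistent tests for a Brownian component in a noisy price and in a latent volatility process, and have shown that \eqref{Lam} determines exactly when jumps can replace it. The observation scheme enters only through its Fisher information. Several questions remain.
\begin{itemize}
\item Theorem~\ref{t3} concerns deterministic $\sigma$. In Model V our tests remain valid under leverage, but they ignore the signs of returns, which then carry further information. We do not claim optimality against such alternatives.
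\item If the noise in Model N is required to be independent of $X$, we obtain the optimal exponent but not the exact boundary.
\item We have no closed form for $\kappa_r$. We have also not treated volatility observed through noisy prices, or the finite sample behavior of the tests.
\end{itemize}

\appendix
\section*{Appendix: Proofs of main theorems}
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{subsection}{0}

The constants $K<\infty$ and $c>0$ may change from line to line. They depend neither on $n$ nor on the model within the class considered. Put $h=k/n$. For $\mathcal T_n$ we have $h^{1/r}\asymp k^{-1/2}$. Under \eqref{scales},
\begin{equation}\label{rel}
kI\delta^2\to1,\qquad \rho_nh\sim\delta^2,\qquad a_nh\sim\delta^r,\qquad h^{1/r'}=o(\delta).
\end{equation}
In both cases $cn^{1/2}\le k\le Kn^{2/(2+r)}$.

For a process $V$ put
\[
\begin{array}{lll}
V^{(j)}=V_{t_j},&\xi_j=\psi_n(\eps_j)&\text{in Model N},\\[3pt]
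V^{(j)}=n\int_{t_{j-1}}^{t_j}V_t\,dt,\qquad&\xi_j=n(\Delta^n_jW^1)^2-1\qquad&\text{in Model V}.
\end{array}
\]
The $\xi_j$ are identically distributed and centered, and $\xi_j$ is $\cF_{t_j}$-measurable and independent of $\cF_{t_{j-1}}$. Their squares are uniformly integrable in $n$. For the second statistic, $I\,E\xi_j^2\to1$.

For $l\asymp k$ let $\omega_i(V)=\sup_{t_i\le t\le t_{i+l}}|V_t-V_{t_i}|$. Let $\mathbb E$ denote expectation followed by averaging over $0\le i\le n-l$. The words ``for random $i$'' refer to the corresponding probability. By the Burkholder--Davis--Gundy (BDG) inequality, $E\sup|V|^p\le KE\sum|\Delta V|^p$ for $1\le p\le2$ and a purely discontinuous martingale $V$ started at zero. Each time point lies in at most $l$ windows $(t_i,t_{i+l}]$. Hence
\begin{equation}\label{osc}
\begin{gathered}
\mathbb E\,\omega_i(M)^r\le Kh\,E\sA_1,\qquad \mathbb E\,\omega_i(J)\le Kh^{1/r'},\\
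\mathbb E\int_{t_i}^{t_{i+l}}|dD|\le Kh,\qquad \mathbb E\,\omega_i\Big(\int\sigma\cdot dW\Big)^2\le K\rho_nh .
\end{gathered}
\end{equation}
The following lemma lets us treat the two models together.

\begin{lemma}\label{lin}
Let $l\asymp k$ and $k^{-1/2}\le\vartheta\le n^{-1/7}$. Let $G_i$ be the event that $\omega_i(X)\le\vartheta$ and, in Model V, that $\int_{t_i}^{t_{i+l}}|dD|\le h\log n$. Put
\[
e_i=\hat X(i,i+l)-\frac1l\sum_{j=i+1}^{i+l}(X^{(j)}+\xi_j).
\]
Then $P(G_i,\ |e_i|>n^{-c}\vartheta)\le Kn^{-c}$ for some $c>0$.
\end{lemma}

\begin{proof}
A bar denotes an average over the window, and $z_j=X^{(j)}-X_{t_i}$.

In Model N let $z=\bar Y-X_{t_i}=\bar z+\bar\eps$ and $\zeta_j=\psi_n'(\eps_j)-1$. Taylor expansion of $\psi_n(\eps_j+z_j-z)$ gives, on $G_i$,
\[
|e_i|\le|\overline{\zeta_jz_j}|+|z\bar\zeta|+K(\vartheta^2+z^2)\log n .
\]
On $G_i$ we may replace $z_j$ by $z_j1_{\{|z_j|\le\vartheta\}}$, which is $\cF_{t_j-}$-measurable. The first term is then an average of martingale differences. It follows that $E|e_i|1_{G_i}\le K\vartheta^2\log n$, and Markov's inequality applies.

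In Model V let $b_t=\exp(\frac12[(X_{t-}-X_{t_i})\wedge\vartheta\vee(-\vartheta)])$ and $\chi_j=\sqrt n\int_{t_{j-1}}^{t_j}b\,dW^1$. On $G_i$, the realized variance in $\hat X(i,i+l)$, divided by $e^{X_{t_i}}$, equals
\[
\mathcal V=\frac1l\sum_j\Big(\chi_j+\sqrt n\int_{t_{j-1}}^{t_j}b\,dD\Big)^2 .
\]
On this event
\[
|\mathcal V-\overline{\chi^2}|\le K\big(h\log^2n+n^{-1/2}\log n\,\max_j|\chi_j|\big),
\]
and $E\max_j|\chi_j|\le Kl^{1/4}\le Kn^{1/6}$. The variables $\chi_j^2-n\int_{t_{j-1}}^{t_j}b^2dt-\xi_j$ are martingale differences with $L^2$ norm at most $K\vartheta$. On $G_i$ we also have $n\int_{t_{j-1}}^{t_j}b^2dt=1+z_j+O(\vartheta^2)$. Thus $\mathcal V=1+\bar z+\bar\xi+e'$ with
\[
E|e'|1_{G_i}\le K(\vartheta^2+h\log^2n+n^{-1/3}\log n)\le K\vartheta n^{-2c}
\]
for small $c$, because $k\le Kn^{2/(2+r)}$ and $r>1$. On $G_i$, outside an event of probability $Kn^{-c}$, we therefore have $|e'|\le\vartheta n^{-c}/2$ and $|\bar\xi|\le\vartheta n^c$. Then $|\log\mathcal V-(\mathcal V-1)|\le K\vartheta^2n^{2c}$, which is $o(\vartheta n^{-c})$ if $3c<1/7$.
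\end{proof}

For a process $V$ define
\begin{equation}\label{ideal}
y^i_u(V)=\frac1{k\delta}\sum_{j=i+1}^{i+\lfloor uk\rfloor}\big(V^{(j)}-V_{t_i}+\xi_j\big).
\end{equation}
Apply Lemma~\ref{lin} with $\vartheta=\delta\log n$, and use \eqref{rel}, \eqref{osc} and $\int g_\nu=0$. For each $\nu$ and for random $i$, this gives
\begin{equation}\label{reduce}
\hat Y_i(g_\nu)=\int g_\nu\,dy^i(V)+o_p(1).
\end{equation}
Here $V=M$ under the null, uniformly over $\cP_0(Aa_n)$, and $V=\int\sigma\cdot dW$ in the setting of Theorem~\ref{t2}(2).

\subsection{Proof of results under $H_0$}

\begin{proof}[Proof of Theorem~\ref{t1}(1)]
Take $l=k$ and $\vartheta=\lambda_n/(8\sqrt k)$. By \eqref{osc}, the event $G_i\cap G_{i+k}$ fails with probability at most $K/\lambda_n$ for random $i$. On this event the averages of $X^{(j)}$ over the two windows differ by at most $3\vartheta$. An exceedance then requires either $|e_i|+|e_{i+k}|>\vartheta$, or a difference larger than $4\vartheta$ between the two averages of $\xi_j$. By Lemma~\ref{lin} and Chebyshev's inequality, these have probability at most $K(n^{-c}+\lambda_n^{-2})$. Hence $E\mathcal T_n\le K/\lambda_n$, and Markov's inequality completes the proof.
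\end{proof}

The next lemma is the rigidity property mentioned in the Introduction. It does not assume that $x$ is independent of $B$. All times in it are rational.

\begin{lemma}\label{rigid}
Let $(x_u,y_u,B_u)_{u\in\mathbb Q_+}$ start at zero and be adapted to a filtration $(\cG_u)$. For $u<v$, suppose that $B_v-B_u$ is $N(0,v-u)$ and independent of $\cG_u$, and that
\begin{equation}\label{lim}
\begin{gathered}
y_v-y_u=(v-u)x_u+B_v-B_u+R_{uv},\qquad E(R_{uv}\mid\cG_u)=0,\\
\|x_v-x_u\|_r+(v-u)^{-1}\|R_{uv}\|_r\le K(v-u)^{1/r}.
\end{gathered}
\end{equation}
Suppose also that $E\exp(\ii\int g_\nu\,dy)=e^{-\Gamma_s(g_\nu)/2}$ for all $\nu$. Then, for $1\le u\le v$ and every rational step function $w$ supported in $(0,u]$ with $\int w=1$,
\[
x_v-\int w\,dy\sim N\big(0,V(w)+s^2(v-u)\big),\qquad V(w)=\int_0^uw^2+s^2\int_0^u\Big(\int_0^tw\Big)^2dt .
\]
\end{lemma}

\begin{proof}
Let $x^*=sW^*$ and $y^*_u=\int_0^ux^*_tdt+B^*_u$, where $W^*$ and $B^*$ are independent Brownian motions. Put $\tilde x_u=x_u-y_1$ and $\tilde y_u=y_u-uy_1$, and likewise for the starred processes. Every rational linear combination of the $\tilde y_u$ has the form $\int g_\nu\,dy$. So $\tilde y$ and $\tilde y^*$ have the same Gaussian law. For $u\ge1$, \eqref{lim} gives
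\[
\tilde x_u=E(\tilde y_{u+1}-\tilde y_u\mid\cG_u).
\]
By Jensen's inequality, all moments of $\tilde x_u$ are finite and locally bounded in $u\ge1$.

We claim that for every integer $d\ge0$, every $u\ge1$ and every polynomial $\Phi$ in finitely many $\tilde y_t$ with $t\le u$,
\begin{equation}\label{mom}
E[\Phi\,\tilde x_u^d]=E[\Phi^*(\tilde x^*_u)^d].
\end{equation}
This holds for $d=0$. For the induction step, \eqref{lim} yields
\begin{align*}
E\Big[\Phi\,\frac{\tilde y_{u+\eta}-\tilde y_u}\eta\,\tilde x_{u+\eta}^d\Big]
={}&E[\Phi\,\tilde x_u\tilde x^d_{u+\eta}]+\eta^{-1}E[\Phi R_{u,u+\eta}\tilde x^d_{u+\eta}]\\
&+\eta^{-1}E\big[\Phi\,(B_{u+\eta}-B_u)(\tilde x^d_{u+\eta}-\tilde x^d_u)\big].
\end{align*}
The difference $\tilde x^d_{u+\eta}-\tilde x^d_u$ is $x_{u+\eta}-x_u$ times a variable with bounded moments of all orders. By H\"older's inequality, the three terms are $E[\Phi\tilde x_u^{d+1}]+O(\eta^{1/r})$, $O(\eta^{1/r})$ and $O(\eta^{1/r-1/2})$. Since $r<2$, the left side tends to $E[\Phi\tilde x_u^{d+1}]$ as $\eta\downarrow0$. The corresponding limit holds in the starred model, where the third term vanishes by independence. The left sides agree in the two models, by the induction hypothesis at time $u+\eta$. This proves \eqref{mom}.

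Gaussian laws are determined by their moments. Hence $(\tilde x_v,(\tilde y_t)_{t\le v})$ has the same law in both models, and so does $x_v-\int w\,dy=\tilde x_v-\int w\,d\tilde y$. In the starred model this variable is $s\int_0^v(\int_0^tw)\,dW^*_t-\int w\,dB^*$, which has the stated law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}(1)]
It is enough to show, for an arbitrary sequence $\gamma=\gamma_n\to0$, that the probability tends to zero uniformly over $\cP_0(Aa_n)$.

\emph{Step 1: reduction to one cell.} Let
\[
b_j=\frac{\sA_{t_{jm}}-\sA_{t_{(j-1)m}}}{a_nm/n},\qquad\text{so that}\qquad\frac mn\sum_jb_j\le A .
\]
Define $\mathcal D_j^0$ as $\mathcal D_j$, with $\int g_\nu\,dy^i(M)$ in place of $\hat Y_i(g_\nu)$. By \eqref{reduce}, $\frac mn\sum_jE\sup_s|\mathcal D_j(s)-\mathcal D^0_j(s)|\to0$ uniformly. So there is a sequence $\gamma_n'\to0$ such that the expected fraction of cells with $\hat s_j>0$ and $\mathcal D^0_j(\hat s_j)>\gamma_n'$ tends to zero uniformly. As $\hat s_j\le S$, it remains to prove that
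\begin{equation}\label{cell}
\sup_P\max_jP\big(\mathcal D^0_j(\hat s_j)\le\gamma_n',\ \kappa_r\hat s_j^{\,1+r/2}>b_j+\epsilon/2\big)\to0 .
\end{equation}

Suppose that \eqref{cell} fails. Along a subsequence, there are models and cells $j=j_n$ for which the probability is at least $\alpha>0$. Put $N=\lceil(m/k)^{1/4}\rceil\to\infty$. Split $[0,S]$ into $N$ equal intervals, keep the most likely one for $\hat s_j$, and pass to a further subsequence. We obtain events $E_n$ with $P(E_n)\ge\alpha/N$ and a number $s>0$ such that, uniformly on $E_n$,
\begin{equation}\label{En}
\mathcal D^0_j(s)\to0,\qquad b_j\le b:=\kappa_rs^{1+r/2}-\epsilon/4 .
\end{equation}

\emph{Step 2: removing the conditioning.} Conditioning on $E_n$ destroys the martingale property. We show that it has almost no effect on a short window chosen at random. Let $U$ be uniform on $C_j$ and independent of everything else, and put $\Theta_t=P(E_n\mid\cF_t)/P(E_n)$. Let $\bar P$ and $\tilde P$ have densities $\Theta_1$ and $\Theta_{t_U}$ with respect to $P$. Thus $\bar P=P(\cdot\mid E_n)$, whereas under $\tilde P$ the conditional law of the future given $U$ and $\cF_{t_U}$ is unchanged.

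Write $t(u)=t_{U+\lfloor uk\rfloor}$ and $\cG^n_u=\sigma(U)\vee\cF_{t(u)}$. The increments of $\Theta$ are orthogonal, and $E\Theta_1^2\le N/\alpha$. For fixed $u$, the total variation distance between $\bar P$ and $\tilde P$ on $\cG_u^n$ is therefore at most
\begin{equation}\label{tv}
\Big(\frac1m\sum_{i\in C_j}E\big(\Theta_{t_{i+\lfloor uk\rfloor}}-\Theta_{t_i}\big)^2\Big)^{1/2}\le\Big(\frac{ukN}{\alpha m}\Big)^{1/2}=O(N^{-3/2}).
\end{equation}

Let $\tau=t_{jm}\wedge\inf\{t\ge t_U:\sA_t-\sA_{t_U}\ge N\delta^r\}$ and $\mathsf a_u=\delta^{-r}(\sA_{t(u)\wedge\tau}-\sA_{t_U})$. Since $\sA$ is continuous, $\mathsf a_u\le N$. Averaging over $U$, and using \eqref{En} and $a_nh\sim\delta^r$, we get $\bar E(\mathsf a_v-\mathsf a_u)\le b(v-u)+o(1)$. Consequently $\bar P(\tau<t(u))\le K/N+Kk/m\to0$. By \eqref{tv},
\begin{equation}\label{budget}
\tilde E(\mathsf a_v-\mathsf a_u)\le b(v-u)+o(1),\qquad\tilde P(\tau<t(u))\to0 .
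\end{equation}
Define
\[
x^n_u=\frac{M_{t(u)\wedge\tau}-M_{t_U}}\delta,\qquad y^n_u=y^U_u(M_{\cdot\wedge\tau}),\qquad B^n_u=\frac1{k\delta}\sum_{p=1}^{\lfloor uk\rfloor}\xi_{U+p}.
\]
From \eqref{En}, \eqref{tv} and \eqref{budget} we get $\tilde E\exp(\ii\int g_\nu\,dy^n)\to e^{-\Gamma_s(g_\nu)/2}$ for each $\nu$.

\emph{Step 3: passage to the limit.} Under $\tilde P$, the stopped process is a martingale after $t_U$, and the $\xi_{U+p}$ keep their law and their independence of the past. Put
\[
R^n_{uv}=y^n_v-y^n_u-(B^n_v-B^n_u)-k^{-1}(\lfloor vk\rfloor-\lfloor uk\rfloor)x^n_u .
\]
This variable has conditional mean zero given $\cG^n_u$. By BDG and \eqref{budget}, the bounds in \eqref{lim} hold for $x^n$ and $R^n$ up to $o(1)$. Along a subsequence, the finite-dimensional laws of $(x^n,y^n,B^n)$ at rational times thus converge to those of a process $(x,y,B)$. The $L^r$ bounds give uniform integrability, so the conditional means pass to the limit. Lindeberg's theorem identifies $B$. Hence the limit, in its own filtration, satisfies all the conditions of Lemma~\ref{rigid}.

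Let $u<v$ and $w$ be as in that lemma, and let $f$ be admissible. Apply \eqref{ito} to the rescaled stopped martingale with $p=\int w\,dy^n$, and use \eqref{budget}. Since $f$ is Lipschitz, we may pass to the limit:
\[
Ef\Big(x_v-\int w\,dy\Big)-Ef\Big(x_u-\int w\,dy\Big)\le b(v-u).
\]
Both laws on the left are given by Lemma~\ref{rigid}. Divide by $v-u$ and let $v\downarrow u$ to obtain $\frac12s^2Ef''(\sqrt V\cN)\le b$, where $V=V(w)$. If $f$ is admissible, so is $V^{r/2}f(\cdot/\sqrt V)$. Therefore
\[
\kappa_rs^2V(w)^{r/2-1}\le b .
\]
Finally, take $u$ large and $w$ close to $t\mapsto se^{-s(u-t)}/(1-e^{-su})$ in $L^2(0,u)$. Then $V(w)$ is arbitrarily close to $s/2+s/2=s$. So $\kappa_rs^{1+r/2}\le b$, which contradicts the definition of $b$ in \eqref{En}.
\end{proof}

\subsection{Proof of results under $H_1$}

Since $s$ is bounded and c\`adl\`ag, dominated convergence gives
\begin{equation}\label{mod}
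\int_0^1E\sup_{|u-t|\le\eta}|s_u-s_t|^2\,dt\to0\qquad\text{as }\eta\downarrow0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t1}(2)]
The condition on $\rho_n$ says that $\lambda_nk^{-1/2}=o(\sqrt{\rho_nh})$. Use \eqref{osc}, \eqref{mod} and Lemma~\ref{lin} with $\vartheta=\sqrt{\rho_nh}\log n$. For random $i$,
\[
(\rho_nh)^{-1/2}\big(\hat X(i+k,i+2k)-\hat X(i,i+k)\big)=s_{t_i}\cdot\zeta_i+o_p(1).
\]
Here $\zeta_i$ is a centered Gaussian vector, independent of $\cF_{t_i}$, whose covariance tends to $2/3$ times the identity. So for each $\eta>0$,
\[
\mathcal T_n\ge n^{-1}\#\{i<n:|s_{t_i}|>\eta\}-o_p(1).
\]
The lower limit of the first term on the right is at least the Lebesgue measure of $\{t:|s_t|>\eta\}$. Let $n\to\infty$ and then $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}(2)]
Fix $g=g_\nu$ and write $s(j)=s_{t_{(j-1)m}}$. In \eqref{reduce}, replace $s$ by $s(j)$ for $i\in C_j$. By \eqref{mod} and the It\^o isometry, the error is $o_p(1)$ for random $i$. Replacing $V^{(p)}$ by $V_{t_p}$ in \eqref{ideal} costs a further $O_p(k^{-1/2})$. Summation by parts and \eqref{rel} now give
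\[
\hat Y_i(g)=\frac1{\sqrt k}\sum_{p\ge1}\Big(\bar g(p/k)\,s(j)\cdot\sqrt n\,\Delta^n_{i+p}W+g(p/k)\sqrt I\,\xi_{i+p}\Big)+o_p(1).
\]
The vectors $(\sqrt n\Delta^n_{i+p}W,\sqrt I\xi_{i+p})$ are i.i.d. and independent of $s(j)$. Their covariance tends to the identity, where in Model V we use $E\cN(\cN^2-1)=0$.

Given $s(j)$, the displayed sums form a stationary $O(k)$-dependent sequence in $i$. By Lindeberg's theorem, their characteristic function at $1$ differs from $\exp(-\Gamma_{|s(j)|}(g)/2)$ by $o(1)$, uniformly in $|s(j)|\le S$. The cell average of their complex exponentials has conditional variance $O(k/m)\to0$. It follows that $\frac mn\sum_jE\mathcal D_j(|s(j)|)\to0$. Thus $\hat s_j\ge|s(j)|$ outside an $o_p(1)$ fraction of the cells. The Riemann sums $\frac mn\sum_j|s(j)|^{1+r/2}$ converge to $\int_0^1|s_t|^{1+r/2}dt$, and the claim follows.
\end{proof}

\subsection{Proof of the lower bounds}

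A \emph{martingale kernel} moves a point $x$ to a random point $y$ with mean $x$. Its \emph{cost} at $x$ is the conditional mean of $|y-x|^r$.

We use the following theorem of Jourdain and Margheriti (2020). If $\mu$ and $\mu'$ are laws on $\mathbb R$ with finite means and $\mu$ is smaller in convex order, there is a martingale coupling of them with $E|y-x|\le2\mathcal W_1(\mu,\mu')$. Here $\mathcal W_1$ is the $L^1$ distance between distribution functions. The couplings satisfying this bound form a compact set with closed graph in $(\mu,\mu')$, so one of them can be chosen measurably. If the variances are finite and differ by $v$, then $E(y-x)^2=v$, and H\"older's inequality gives
\begin{equation}\label{JM}
E|y-x|^r\le v^{r-1}\big(2\mathcal W_1(\mu,\mu')\big)^{2-r}.
\end{equation}

\begin{lemma}\label{transport}
Let $p$ be an absolutely continuous probability density with finite variance and $\|p'\|_1<\infty$, and let $v>0$.
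\begin{enumerate}
\item[(a)] Some martingale kernel carries $p$ to $p*\varphi_v$ at mean cost at most $v\|p'\|_1^{2-r}$.
\item[(b)] For each $\eta>0$ there are $\eta'>0$ and $K_\eta<\infty$ with the following property. If $\|p-\varphi\|_\infty\le\eta'$ and $v\le\eta'$, then two successive martingale kernels carry $p$ to $p*\varphi_v$. The first has cost at most $K_\eta v$ at every point and mean cost at most $\kappa_rv$. The second has mean cost at most $v\eta^{r-1}(\|p'\|_1+1)^{2-r}$.
\end{enumerate}
Moreover, \eqref{kbounds} holds.
\end{lemma}

\begin{proof}
By the heat equation, $p*\varphi_v=p+\Psi''$ in the sense of distributions, where $\Psi=\frac12\int_0^vp*\varphi_t\,dt$. So $\mathcal W_1(p,p*\varphi_v)=\|\Psi'\|_1\le v\|p'\|_1/2$, and (a) follows from \eqref{JM}.

Taking $p=\varphi$ in (a) gives $Ef(\sqrt{1+v}\,\cN)-Ef(\cN)\le v(2/\pi)^{1-r/2}$ for admissible $f$. Letting $v\downarrow0$ proves the upper bound in \eqref{kbounds}. For the lower bound, $f(x)=2^{r-2}|x|^r$ satisfies $|f'(y)-f'(x)|\le r|y-x|^{r-1}$. Truncating and mollifying $f'$ preserves this inequality and produces admissible functions. For these $Ef''(\cN)=E\cN f'(\cN)$, and the lower bound follows in the limit. In particular, $0<\kappa_r<\infty$.

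We prove (b) in three steps, representing martingale moves by their potentials as in Chacon and Walsh (1976).

\emph{Step 1: duality.} For $a<x<b$, consider the martingale move from $x$ to $\{a,b\}$. Its \emph{tent} $\mathsf t\ge0$ is the continuous function supported on $[a,b]$ whose second derivative is the law after the move minus the unit mass at $x$. Let $c(\mathsf t)$ be the cost of the move. Thus
\begin{align*}
\int\mathsf tf''&=\frac{b-x}{b-a}f(a)+\frac{x-a}{b-a}f(b)-f(x),\\
c(\mathsf t)&=\frac{b-x}{b-a}(x-a)^r+\frac{x-a}{b-a}(b-x)^r .
\end{align*}
Let $\mathcal K$ be the convex set of finite sums $\sum\alpha_j\mathsf t_j$ with $\alpha_j\ge0$ and $\sum\alpha_jc(\mathsf t_j)\le\kappa_r$. We claim that $\varphi/2$ lies in the uniform closure of $\mathcal K$.

If not, the Hahn--Banach theorem in $C_0(\mathbb R)$ gives, after rescaling, a finite signed measure $\mu$ with
\[
\sup_{w\in\mathcal K}\int w\,d\mu\le\kappa_r<\frac12\int\varphi\,d\mu .
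\]
Since $\mathcal K$ is translation invariant, both inequalities survive convolution of $\mu$ with a narrow Gaussian density. So we may assume that $\mu(dx)=f''(x)dx$, with $f\in C^2$ and $f',f''$ bounded. Then $\int\mathsf tf''\le c(\mathsf t)$ for every tent. Divide by $(x-a)/(b-a)$ and let $a\uparrow x$. As $r>1$, this gives $f(b)-f(x)-f'(x)(b-x)\le(b-x)^r$. Points to the left of $x$ are treated symmetrically. Hence $f$ is admissible, which contradicts \eqref{kappa}.

\emph{Step 2: approximation from below.} For large $R$ choose $w_0\in\mathcal K$ with $\|2w_0-\varphi\|_\infty\le\varphi(3R)/R$. Delete the tents that are not supported in $[-3R,3R]$, and call the rest $w_1$. A tent is concave on its support, so a deleted tent is at most $2\mathsf t(R)+2\mathsf t(-R)$ on $[-R,R]$. Thus $w_0-w_1\le2w_0(R)+2w_0(-R)=O(\varphi(R))$ there. It follows that
\[
2w_1\le(1+1/R)\varphi,\qquad\|2w_1-\varphi\|_1=O(R\varphi(R)).
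\]
Convolve $w_1$ with a smooth probability density supported on $[-R^{-2},R^{-2}]$, multiply by $e^{-6/R}$, and call the result $w$. We have $\varphi(x-t)\le e^{4/R}\varphi(x)$ for $|x|\le4R$ and $|t|\le R^{-2}$. For $R$ large enough, therefore,
\begin{equation}\label{w}
2w\le e^{-1/R}\varphi,\qquad\int2w\ge1-\eta,\qquad\|2w'\|_1\le\|\varphi'\|_1+O(R^3\varphi(R))\le1 .
\end{equation}
The function $w$ is a mixture of tents supported in $[-4R,4R]$, with total cost at most $\kappa_r$. Under the mixing measure, their starting points have a bounded density $\pi$.

\emph{Step 3: the kernels.} At $x$, with probability $v\pi(x)/p(x)$, draw a tent from the mixture conditionally on its starting point being $x$, and make its move. Otherwise stay at $x$. For small $\eta'$, $p$ is bounded below on $[-4R,4R]$, so this probability is at most $K_\eta v\le1$. This first kernel has the stated costs and produces the law $p+vw''$.

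For $t\le v\le\eta'$, the function $p*\varphi_t$ is uniformly close to $\varphi$. Since $w$ has compact support, \eqref{w} gives $\Psi\ge vw$ when $\eta'$ is small. The laws $p*\varphi_v$ and $p+vw''$ have equal means, and their integrals of $(\cdot-z)^+$ differ by $(\Psi-vw)(z)\ge0$. So they are in convex order. Their variances differ by $v(1-\int2w)\le\eta v$, and their $\mathcal W_1$ distance is $\|\Psi'-vw'\|_1\le v(\|p'\|_1+1)/2$. Now \eqref{JM} supplies the second kernel.
\end{proof}

We next consider a Gaussian random walk $(x_i)_{i\le n}$ started at zero and observed as
\begin{equation}\label{walk}
Y_i=\delta x_i+\eps_i .
\end{equation}
The $\eps_i$ are i.i.d., independent of the walk, and have a density $q$ with Fisher information $I$. They need not be centered. The variances $v_i$ of the steps satisfy
\begin{equation}\label{vi}
kv_1\asymp1,\qquad\max_{i\ge2}|kv_i-s_{t_i}^2|\to0 .
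\end{equation}
Fix an integer $T\ge2$ and cut the sample into blocks of $Tk$ steps, the last possibly shorter. Within a block we restart the index and subtract the initial level of the signal, so that $x_0=0$. We write $s$ for the value of $s_t$ at the start of the block.

The next lemma perturbs the hidden path in a fixed direction, a device used for filtering bounds by Bobrovsky and Zakai (1976). We need the standard expansion under finite Fisher information [H\'ajek and \v Sid\'ak (1967), Chapter VI]: for constants $c_{nj}$ with $\max_j|c_{nj}|\to0$ and $\sum_jc_{nj}^2$ bounded,
\begin{equation}\label{LAN}
\sum_j\log\frac{q(\eps_j-c_{nj})}{q(\eps_j)}=\sum_jc_{nj}\ell(\eps_j)-\frac I2\sum_jc_{nj}^2+o_p(1).
\end{equation}

\begin{lemma}\label{post}
For $1\le i\le Tk$ there is a random vector $\mathcal H_i$, which contains $Y_1,\dots,Y_i$ and is a function of $(x_j,Y_j)_{j\le i}$, such that the conditional density $p_i$ of $x_i$ given $\mathcal H_i$ is absolutely continuous and has the following properties.
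\begin{enumerate}
\item[(a)] $E\|p_i'\|_1^2\le K(1\vee k/i)$, with $K$ independent of $T$.
\item[(b)] With $V_i=s\tanh(si/k)$, we have $\inf_z\|p_i-\varphi_{V_i}(\cdot-z)\|_\infty\to0$ in probability, uniformly over the blocks and over $k\le i\le Tk$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=i/k$, $G(t)=\sinh(st)/\sinh(su)$ and $G_j=G(j/k)$. Direct integration gives
\begin{equation}\label{coth}
\int_0^u(s^{-2}G'^2+G^2)=1/V_i .
\end{equation}
Define
\[
\beta=\sum_{j\le i}\frac{(G_j-G_{j-1})^2}{v_j},\qquad\theta=\frac1\beta\sum_{j\le i}\frac{(G_j-G_{j-1})(x_j-x_{j-1})}{v_j},\qquad x_j^\perp=x_j-\theta G_j .
\]
Then $\theta\sim N(0,1/\beta)$ is independent of $(x_j^\perp)_{j\le i}$, and $x_i=x_i^\perp+\theta$. Take $\mathcal H_i=(x^\perp_j,Y_j)_{j\le i}$ and let $p^\circ(z)=p_i(x_i+z)$. By Bayes' formula,
\begin{equation}\label{bayes}
\frac{p^\circ(z)}{p^\circ(0)}=e^{-\beta\theta z-\beta z^2/2}\prod_{j\le i}\frac{q(\eps_j-\delta zG_j)}{q(\eps_j)} .
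\end{equation}
The logarithmic derivative at zero is $\Xi=-\beta\theta+\delta\sum_jG_j\ell(\eps_j)$. By the Cauchy--Schwarz inequality, \eqref{vi} and \eqref{coth},
\[
E\|p_i'\|_1^2\le E\int\frac{p_i'^2}{p_i}=E\Xi^2=\beta+\delta^2I\sum_{j\le i}G_j^2\le K(1+1/V_i).
\]
This proves (a).

For (b) it suffices to consider sequences of blocks and indices along which $s$ and $u\in[1,T]$ converge. Then $V_i\to V>0$, $E\Xi^2\to1/V$, and $\beta$ stays away from zero. By \eqref{LAN} and \eqref{bayes}, for each $z$,
\begin{equation}\label{ratio}
p^\circ(z)/p^\circ(0)=\exp\big(z\Xi-z^2/(2V)+o_p(1)\big).
\end{equation}
The expected Fisher information of $p^\circ$ is bounded, and
\[
E\int z^2p^\circ(z)\,dz=2E\operatorname{Var}(\theta\mid\mathcal H_i)\le2/\beta .
\]
Densities with bounded second moment and bounded Fisher information are uniformly bounded, equicontinuous and uniformly small at infinity. They form a relatively compact set in $C_0(\mathbb R)\cap L^1(\mathbb R)$. So $(p^\circ,\Xi)$ is tight. By \eqref{ratio} at rational $z$, every limit of $p^\circ$ is almost surely a Gaussian density with variance $V$. This proves (b).
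\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
\emph{Step 1: an exact copy of the data in \eqref{walk}.} Fix $T$ and $\eta$. In each block we build a chain $(x_i',Y_i')$ with $x_0'=0$ such that, for every $i$,
\begin{equation}\label{copy}
(x_i',Y_1',\dots,Y_i')\overset d=(x_i,Y_1,\dots,Y_i).
\end{equation}
Each step consists of two martingale moves, followed by $Y'_{i+1}=\delta x'_{i+1}+\eps'_{i+1}$ with fresh noise. For $i=0$, the first move is void and the second is Gaussian with variance $v_1$.

For $i\ge1$, draw $\mathcal H_i'$ from the conditional law of $\mathcal H_i$ given $(x_i,Y_1,\dots,Y_i)$, evaluated at the primed variables. By \eqref{copy}, $(x_i',\mathcal H_i')$ has the law of $(x_i,\mathcal H_i)$. Let $p_i$ be the density that corresponds to $\mathcal H_i'$. If $i\ge k$ and $\sqrt{V_i}\,\|p_i-\varphi_{V_i}(\cdot-z)\|_\infty<\eta'$ for some rational $z$, use the two kernels of Lemma~\ref{transport}(b), shifted by the first such $z$ and scaled by $\sqrt{V_i}$. This is possible for large $n$. Otherwise let the first move be void, and use Lemma~\ref{transport}(a) for the second. In both cases $x'_{i+1}$ has density $p_i*\varphi_{v_{i+1}}$ given $\mathcal H_i'$. This is also the density of $x_{i+1}$ given $\mathcal H_i$, so \eqref{copy} holds at $i+1$.

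Run the blocks independently and join them by adding their final levels. In \eqref{walk}, the recentered blocks are also independent. By \eqref{copy} at the block ends, the whole sequence $Y'$ has exactly the law of $Y$.

Now fix $\iota\in(0,1]$. Make the two moves of each step at independent uniform times in the two halves of $(t_i,t_i+\iota/n)$, and multiply the state by $\delta$. This defines a piecewise constant martingale $M$, in the filtration that reveals each variable when it is used. Its jump measure has a compensator that is absolutely continuous in time. The hazard of a uniform time, integrated up to that time, is standard exponential. Hence $\sA_1=\delta^r\sum c\,\mathcal E$, where the sum is over all moves, $c$ is the cost at the current state, and $\mathcal E$ is a standard exponential variable independent of $c$. The law of $\sA_1$ does not depend on $\iota$.

\emph{Step 2: the cost.} Write $\sA_1/a_n=\Sigma_1+\Sigma_2$, separating first and second moves, and recall that $\delta^r/a_n\sim h$. A first move has mean cost at most $\kappa_rv_{i+1}V_i^{r/2-1}$ if $i\ge k$, and zero otherwise. With $\underline s=\min_ts_t$, this gives
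\[
\limsup_nE\Sigma_1\le\kappa_r\int_0^1s_t^{1+r/2}dt\cdot\frac1T\int_1^T\tanh(\underline su)^{r/2-1}du .
\]
The last factor tends to one as $T\to\infty$. For fixed $T$ and $\eta$, each first move costs $O(1/k)$ at every state. So the sum over a block has bounded second moment. There are $O(1/h)$ independent blocks, and thus $\operatorname{Var}\Sigma_1=O(h)\to0$.

By Lemmas~\ref{transport} and~\ref{post}, the mean cost of a second move is at most
\[
Kk^{-r/2}\quad(i=0),\qquad\frac Kk\Big(\frac ki\Big)^{1-r/2}\quad(1\le i<k),\qquad\frac{K\eta^{r-1}+o(1)}k\quad(i\ge k).
\]
In the last bound, the event on which Lemma~\ref{transport}(b) is not used has probability $o(1)$, and it contributes $o(1/k)$ by H\"older's inequality. Since $s\tanh s\le V_i\le s$ for $i\ge k$, the constant $K$ depends on neither $T$ nor $\eta$. Therefore $\limsup_nE\Sigma_2\le K(T^{-1}+\eta^{r-1})$. Letting $T\to\infty$ and $\eta\to0$ slowly enough with $n$, we obtain
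\begin{equation}\label{final}
\sA_1/a_n\le\kappa_r\int_0^1s_t^{1+r/2}dt+o_p(1).
\end{equation}

\emph{Step 3: Model N.} The law $Q_n^s$ is of the form \eqref{walk} with $x_i=X_{t_i}/\delta$, and \eqref{vi} follows from \eqref{rel}. Steps 1 and 2 with $\iota=1$ give the second assertion of the theorem. Stopping $M$ when $\sA$ reaches $Aa_n$ gives a member of $\cP_0(Aa_n)$. By \eqref{final}, this changes the data with probability tending to zero.

\emph{Step 4: Model V.} Under $Q_n^s$, the signs of the returns are fair coins independent of their sizes, and
\[
\log\big(n(\Delta^n_iZ)^2\big)=\log\Big(n\int_{t_{i-1}}^{t_i}e^{X_t}dt\Big)+\eps_i .
\]
The $\eps_i$ are i.i.d. and independent of $X$, with density $q(y)=(2\pi)^{-1/2}\exp(y/2-e^y/2)$. For this density $I=1/2$. We make two changes, each negligible in total variation, to reach the form \eqref{walk}.

First, replace the logarithm on the right by $X^{(i)}$. By Hoeffding's lemma, the difference is at most the squared oscillation of $X$ on $[t_{i-1},t_i]$. A shift of $q$ by $z$ has squared Hellinger distance at most $Kz^2$ from $q$. Conditioning on $X$ and summing over $i$ gives a total of $O(1/n)$.

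Second, let $\bar C_i=n\int_{t_{i-1}}^{t_i}EX_t^2\,dt$. Then $EX^{(i)}X^{(j)}=\bar C_i$ for $i<j$, and $E(X^{(i)})^2=\bar C_i-\theta_i$ with $0\le\theta_i\le K/n$. Adding independent $N(0,\theta_i)$ variables therefore turns $(X^{(i)})$ into a Gaussian random walk $(\delta x_i)$ that satisfies \eqref{vi}. By Taylor expansion of the explicit density, the squared Hellinger distance between $q$ and $\frac12(q(\cdot+z)+q(\cdot-z))$ is at most $Kz^4$. By convexity, that between $q$ and $q*\varphi_{\theta_i}$ is at most $K/n^2$. The total is again $O(1/n)$.

Apply Steps 1 and 2 to this walk, and attach fair signs to the observations. The $i$th return is then drawn from $N(0,e^{M_{t_i}}/n)$. Let $P^0$ be the joint law of all variables used, with the jump times recorded on the unit scale. Next run the same algorithm on the actual returns of $Z=\int e^{M_-/2}dW^1$, with auxiliary randomness independent of $W$, and call the joint law $P^\iota$. The path of $M$ on $(t_{i-1},t_i]$ does not use the increments of $W^1$ on that interval. So the only change is that the $i$th return is drawn from $N(0,\int_{t_{i-1}}^{t_i}e^{M_t}dt)$.

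Thus $dP^\iota/dP^0$ is a finite product of ratios of Gaussian densities, and it tends to one as $\iota\downarrow0$ with $n$ fixed. By Scheff\'e's lemma we can choose $\iota=\iota_n$ so that the total variation distance is at most $1/n$. Then \eqref{final} also holds under $P^{\iota_n}$. Stopping $M$ when $\sA$ reaches $Aa_n$ gives the required member of $\cP_0(Aa_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
As in Jacod and Rei\ss{} (2014), we offset the Brownian part by a difference of L\'evy measures. Let $\epsilon'=\epsilon/(2-r)$ and $b=n^{-1/(2+r)-\epsilon'}$. For an integer $d$ to be chosen, put $v=2^{-d}Ab^{2-r}$, which has the required order. Give the point $jb$ the mass $v\binom dj(jb)^{-2}$, for $1\le j\le d$. Let $F^0$ consist of the atoms with $j$ odd, and $F^1$ of those with $j$ even. Both satisfy $\int|x|^rF(dx)\le A$.

Let $X^0$ be the compensated compound Poisson process with L\'evy measure $F^0$. Let $X^1$ be the one with L\'evy measure $F^1$, plus $\sqrt v\,W^1$. Their generators satisfy
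\[
(\mathcal L^1-\mathcal L^0)f(x)=v\int_0^1(1-t)\sum_{j=0}^d(-1)^j\binom djf''(x+tjb)\,dt,
\]
which is at most $vb^d\|f^{(d+2)}\|_\infty$ in absolute value. The two semigroups are commuting contractions, so
\begin{equation}\label{onestep}
|Ef(X^1_{1/n})-Ef(X^0_{1/n})|\le n^{-1}vb^d\|f^{(d+2)}\|_\infty .
\end{equation}

Fix a measurable set of data vectors. Let $f_i(z)$ be its probability when the increments before the $i$th come from $X^0$, the $i$th equals $z$, and the later ones come from $X^1$. Put $l=\lceil\sqrt{n/v}\rceil$. Raising the $i$th increment by $z$ has the same effect on the data as raising each of the next $l$ Brownian increments by $z/l$ and each $\eps_{i+p}$ by $z(1-p/l)$, $0\le p<l$. Indices beyond $n$ are ignored. This is a shift of independent Gaussian variables, whose squared length in standard units is at most
\[
z^2\Big(\frac n{vl}+Il\Big)\le Kz^2\sqrt{n/v}.
\]
Differentiating the Gaussian density gives $\|f_i^{(d+2)}\|_\infty\le K(n/v)^{(d+2)/4}$.

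Now replace the increments one at a time and apply \eqref{onestep}. The total variation distance is at most
\[
Kvb^d(n/v)^{(d+2)/4}=K\sqrt{nv}\,(nb^4/v)^{d/4}=O\big(n^{1/2-\epsilon'(2+r)d/4}\big),
\]
which tends to zero if $d$ is large enough.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

A\"it-Sahalia, Y. and Jacod, J. (2010). Is Brownian motion necessary to model high-frequency data? \emph{Ann. Statist.} \textbf{38} 3093--3128.

Barndorff-Nielsen, O. E. and Shephard, N. (2001). Non-Gaussian Ornstein--Uhlenbeck-based models and some of their uses in financial economics. \emph{J. R. Stat. Soc. Ser. B} \textbf{63} 167--241.

Bobrovsky, B. Z. and Zakai, M. (1976). A lower bound on the estimation error for certain diffusion processes. \emph{IEEE Trans. Inform. Theory} \textbf{22} 45--52.

Carr, P., Geman, H., Madan, D. B. and Yor, M. (2002). The fine structure of asset returns: An empirical investigation. \emph{J. Business} \textbf{75} 305--332.

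Chacon, R. V. and Walsh, J. B. (1976). One-dimensional potential embedding. In \emph{S\'eminaire de Probabilit\'es X} 19--23. Springer, Berlin.

Cont, R. and Mancini, C. (2011). Nonparametric tests for pathwise properties of semimartingales. \emph{Bernoulli} \textbf{17} 781--813.

Gy\"ongy, I. (1986). Mimicking the one-dimensional marginal distributions of processes having an It\^o differential. \emph{Probab. Theory Related Fields} \textbf{71} 501--516.

H\'ajek, J. and \v Sid\'ak, Z. (1967). \emph{Theory of Rank Tests}. Academic Press, New York.

Heston, S. L. (1993). A closed-form solution for options with stochastic volatility with applications to bond and currency options. \emph{Rev. Financ. Stud.} \textbf{6} 327--343.

Hobson, D. (2016). Mimicking martingales. \emph{Ann. Appl. Probab.} \textbf{26} 2273--2303.

Jacod, J., Li, Y., Mykland, P. A., Podolskij, M. and Vetter, M. (2009). Microstructure noise in the continuous case: The pre-averaging approach. \emph{Stochastic Process. Appl.} \textbf{119} 2249--2276.

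Jacod, J. and Rei\ss, M. (2014). A remark on the rates of convergence for integrated volatility estimation in the presence of jumps. \emph{Ann. Statist.} \textbf{42} 1131--1144.

Jing, B.-Y., Kong, X.-B. and Liu, Z. (2012). Modeling high-frequency financial data by pure jump processes. \emph{Ann. Statist.} \textbf{40} 759--784.

Jourdain, B. and Margheriti, W. (2020). A new family of one dimensional martingale couplings. \emph{Electron. J. Probab.} \textbf{25}. arXiv:1808.01390.

Kong, X.-B., Liu, Z. and Jing, B.-Y. (2015). Testing for pure-jump processes for high-frequency data. \emph{Ann. Statist.} \textbf{43} 847--877.

Li, Y., Liu, G. and Zhang, Z. (2022). Volatility of volatility: Estimation and tests based on noisy high frequency data with jumps. \emph{J. Econometrics} \textbf{229} 422--451.

Liu, Y. (2026). Volatility of volatility and leverage under infinite-variation jumps: A square-root law. arXiv:2612.00542.

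Rei\ss, M. (2013). Testing the characteristics of a L\'evy process. \emph{Stochastic Process. Appl.} \textbf{123} 2808--2828.

Todorov, V. and Tauchen, G. (2011). Volatility jumps. \emph{J. Bus. Econom. Statist.} \textbf{29} 356--371.

Todorov, V. and Tauchen, G. (2012). The realized Laplace transform of volatility. \emph{Econometrica} \textbf{80} 1105--1127.

Vetter, M. (2015). Estimation of integrated volatility of volatility with applications to goodness-of-fit testing. \emph{Bernoulli} \textbf{21} 2393--2418.

\endgroup
\end{document}
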